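\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\title{Coverings of elliptic curves and the failure of global Prym--Torelli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
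We study the Prym map of simply branched degree $d$ coverings of elliptic curves by curves of genus $g$. For $d=2$ it is known to be injective when $g\geq4$. We prove that no number of branch points gives injectivity in all degrees: for $g\geq 6$ the map is not injective as soon as $d\geq 3g^2/4$. Its fibres can be arbitrarily large, and the curves occurring in such fibres are dense in $\cM_g$. In genus $4$ we compute the degree of the Prym map for every $d$.
\end{abstract}
\maketitle

\section{Introduction}

A covering $f:C\ra C'$ of smooth complex projective curves determines a polarised abelian variety, its Prym variety $P(f)=(\ker\Nm_f)^0\subset JC$. The global Prym--Torelli problem asks when $f$ can be recovered from $P(f)$.

For double coverings of curves of positive genus, six branch points are enough. This was proved by Ikeda \cite{Ik} over elliptic curves and by Naranjo and Ortega \cite{NO} in general. In higher degree, Bor\'owka and Ortega \cite{BO} proved injectivity for hyperelliptic Klein coverings, including those of elliptic curves. For cyclic \'etale coverings, injectivity over hyperelliptic curves is studied in \cite{BNOS} and generic injectivity in \cite{BS}. The standard counterexamples in large genus, Donagi's tetragonal construction \cite{D} and Faber's construction for triple coverings \cite{Fa}, are unramified and use a pencil of small degree.

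This suggests that a covering of any degree should be determined by its Prym variety, provided that it has enough branch points, or at least provided that the curve is also not too special. We show that both expectations are false, already for simply branched coverings of elliptic curves.

Let $C$ have genus $g$ and let $E$ be elliptic. We call $f:C\ra E$ \emph{simple} if it has $2g-2$ distinct branch points, and \emph{primitive} if it does not factor through an isogeny of degree greater than one. Let $\cH_{g,d}$ be the moduli space of simple primitive coverings of degree $d$, up to isomorphisms of source and target. It has dimension $2g-2$ and carries the Prym map
$$
\cP_{g,d}:\cH_{g,d}\longrightarrow\cA_{g-1}^{(1,\ldots,1,d)} .
$$
The next statement collects Theorems \ref{noninj}, \ref{dense} and \ref{degree}.

\begin{thm}\label{main}
\leavevmode
\begin{enumerate}
\item If $g\geq6$ and $d\geq 3g^2/4$, then $\cP_{g,d}$ is not injective. If $g\geq 8$ and $g\not\equiv1\pmod 3$, then injectivity already fails for some $d<5g/3$.
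\item For every $g\geq3$, the curves $C$ with the following property are dense in $\cM_g$ for the Euclidean topology. There are $c>0$ and infinitely many $d$ such that a fibre of $\cP_{g,d}$ contains at least $cd$ coverings with source $C$.
\item For $d\geq3$, the map $\cP_{4,d}$ is dominant of degree
$$
\frac{(2d-3)\,d^2}{6}\prod_{p\mid d}\Big(1-\frac1{p^2}\Big).
$$
\end{enumerate}
\end{thm}

By (1), a number of branch points that guarantees injectivity has to grow with the degree. By (2), no non-empty Zariski open condition on $C$, such as maximal Clifford index or Brill--Noether generality, gives a Torelli theorem valid in all degrees.

Part (3) concerns the only genus in which the two moduli spaces have the same dimension, so it is the counterpart of the degree $27$ of Donagi and Smith \cite{DS}. For $d=3,4,5$ the degrees are $4,10,28$. For $d=2$ the same proof gives degree $1$, a result of Marcucci and Naranjo \cite{MN}. Dominance for $d=3$ is due to Kanev \cite{Kv}.

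Our counterexamples come from a curve whose Jacobian contains an abelian surface with many elliptic curves. A congruence between two of these elliptic curves forces their complements in the Jacobian to be isomorphic. The degree in genus $4$ is obtained by restricting the Schottky form to a modular curve. Gluing along torsion points, and counting the resulting coverings, follows the work of Frey and Kani in genus $2$ \cite{FK,Ka}. The density argument is a variant of that of Colombo and Pirola \cite{CP}.

Section 2 translates coverings into elliptic curves inside Jacobians. In Section 3 we show that a sufficiently general curve on an abelian surface gives simple coverings and has no automorphisms. Parts (1) and (2) are proved in Section 4, and part (3) in Section 5.

\section{Preliminaries}

We use \cite{BL} as a general reference. For a polarisation $\Lambda$ we write $K(\Lambda)$ for the kernel of the associated isogeny and $\chi(\Lambda)$ for its Euler characteristic.

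Let $S$ and $B$ be complementary abelian subvarieties of a principally polarised abelian variety $(J,\Theta)$. By \cite[\S12.1]{BL}, the addition map $S\times B\ra J$ pulls $\Theta$ back to the product of the restricted polarisations, and
\begin{equation}\label{kernel}
S\cap B=K(\Theta|_S)=K(\Theta|_B).
\end{equation}
The following dictionary is standard, see \cite[\S\S11.4, 12.1, 12.3]{BL} and \cite[\S1]{Kv}.

\begin{prop}\label{dictionary}
For a curve $C$ of genus $g\geq2$ the following data are equivalent:
\begin{enumerate}
\item a primitive degree $d$ covering of an elliptic curve by $C$, up to isomorphism of the target;
\item an elliptic curve $E\subset JC$ with $\Theta\cdot E=d$.
\end{enumerate}
The covering $f_E$ attached to $E$ is the composition $C\ra JC\ra\widehat E$. Its Prym variety is the complement of $E$, and has type $(1,\ldots,1,d)$. Two coverings $f_E$ and $f_{E'}$ with source $C$ are isomorphic if and only if an automorphism of $C$ carries $E$ to $E'$.
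\end{prop}

We also need to know when a line bundle on an abelian surface is very ample. By Reider's theorem \cite{R}, an ample line bundle $L$ with $L^2\geq10$ is very ample unless there is an elliptic curve $F$ with $L\cdot F\leq2$. Such curves are controlled by the inequality
\begin{equation}\label{hodge}
L^2\,(F\cdot F')\leq 2\,(L\cdot F)(L\cdot F'),
\end{equation}
valid for distinct elliptic subgroups $F,F'$. It is the Hodge index theorem for the class $(F\cdot F')L-(L\cdot F')F-(L\cdot F)F'$, which is orthogonal to $F$ and $F'$.

\subsection{Notation for squares of elliptic curves}\label{notation}
Let $R\subset\CC$ be an imaginary quadratic order and $E=\CC/R$. We identify $E^2$ with its dual by the product principal polarisation. Polarisations $\Lambda$ on $E^2$ then correspond to positive definite Hermitian matrices $H\in M_2(R)$. The Riemann form of $\Lambda$ is a constant multiple of $H$, and
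$$
K(\Lambda)=\{x\in\CC^2: Hx\in R^2\}/R^2,\qquad \chi(\Lambda)=\det H .
$$
Vectors are columns, $v^*$ is the conjugate transpose, and $h(v)=v^*Hv$. We call $v\in R^2$ \emph{unimodular} if its entries generate the unit ideal. In that case $t\mapsto tv$ embeds $E$ as an elliptic curve $E_v\subset E^2$ with $\Lambda\cdot E_v=h(v)$.

Put $I=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The dual of $t\mapsto tv$ is the homomorphism
$$
p_v:E^2\ra E,\qquad x\mapsto v^*x .
$$
For unimodular $v$ its kernel is $E_{I\bar v}$. Finally, let $H^\sharp=\det(H)H^{-1}$, with Hermitian form $h^\sharp$. A direct computation gives
\begin{equation}\label{adj}
h^\sharp(I\bar v)=h(v),\qquad HI\overline H=\det(H)\,I .
\end{equation}

\section{Curves on abelian surfaces}

\subsection{Simple branching}
Let $A$ be an abelian surface and $j:C\ra A$ an immersion of a curve of genus $g\geq3$. Contraction with a non-zero holomorphic $2$-form identifies the normal bundle $N$ with $K_C$. A family of immersions $j_z:C_z\ra A$ over a connected complex manifold $Z$ has characteristic maps $T_zZ\ra H^0(N)$. We call the family \emph{complete} if, for every $z$, the image of this map and the infinitesimal translations of $A$ together span $H^0(N)$.

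The smooth members of a very ample linear system $|L|$ form a complete family. Indeed, the image of the characteristic map is the kernel of $H^0(N)\ra H^1(\cO_A)$, and the translations map isomorphically onto $H^1(\cO_A)$. These curves are not hyperelliptic, since $K_C=L|_C$ is very ample.

\begin{lem}\label{simple}
Let $j_z:C_z\ra A$ be a complete family of immersions of non-hyperelliptic curves, and let $p$ be a homomorphism from $A$ onto an elliptic curve. Then $p\circ j_z$ is simple for all $z$ outside a proper closed analytic subset of $Z$.
\end{lem}

\begin{proof}
The set of $z$ with non-reduced branch divisor is closed and analytic. Suppose that it is all of $Z$. After replacing $Z$ by $Z\times A$, we may assume that the characteristic maps are onto $H^0(K_{C_z})$.

Over a suitable open subset of $Z$, the ramification points are sections $x_i(z)$ with constant ramification indices. Moreover, after renumbering, either the index of $x_1$ is at least $3$, or $x_1(z)$ and $x_2(z)$ have the same image for all $z$.

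Complete $p$ to linear coordinates $(p,q)$ on the universal cover of $A$. Since $j_z$ is an immersion, $dq$ does not vanish on $C_z$ at $x_i(z)$. So near this point the curve is a graph $p=\varphi_i(q,z)$, and $\partial_q\varphi_i$ vanishes at $x_i(z)$. A tangent vector $\partial\in T_zZ$ corresponds to a form $\nu\in H^0(K_{C_z})$ which equals $(\partial\varphi_i)\,dq$ near $x_i(z)$.

In the first case $\partial_q\varphi_1$ vanishes doubly along the section $x_1$. Applying $\partial$, we find that the derivative of $\nu/dq$ vanishes at $x_1$. In the second case $\varphi_1(x_1(z),z)-\varphi_2(x_2(z),z)$ is constant. Applying $\partial$, we find that $\nu/dq$ takes the same value at $x_1$ and $x_2$. As $\nu$ is arbitrary, both conclusions contradict the very ampleness of $K_{C_z}$.
\end{proof}

\subsection{Automorphisms}
Let $L$ be very ample on $A$ and let $C\in|L|$ be smooth. By the Lefschetz theorem, $\widehat A\ra JC$ is an embedding. Denote its image by $S$. The complement $B$ of $S$ is the kernel of $JC\ra A$. A theorem of Ciliberto and van der Geer \cite{CG} states that $\End(B)=\ZZ$ for very general $C\in|L|$.

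\begin{lem}\label{noaut}
If the smooth members of the very ample system $|L|$ have genus $g\geq6$, then a very general member has no non-trivial automorphism.
\end{lem}

\begin{proof}
The variety $B$ is simple of dimension $g-2>2$. So any $a\in\Aut(C)$ preserves $B$ and $S$, and acts on $B$ by $\pm1$. If $a\neq\id$ acted trivially on $B$, then $C/\langle a\rangle$ would have genus at least $g-2$, and the Hurwitz formula would give $g\leq5$. Hence a non-trivial $a$ is an involution acting by $-1$ on $B$, and $C/a$ has genus $0$, $1$ or $2$.

Genus $0$ is excluded because $C$ is not hyperelliptic. If the genus is $1$, the norm map of $C\ra C/a$ kills $B$, so this double covering extends to $A=JC/B$. Then $A$ contains an elliptic curve of degree at most $2$, contrary to very ampleness. If the genus is $2$, then $a$ acts trivially on $JC/B$, so it is the restriction of a translation of $A$. But $a$ has fixed points because $g>3$, and therefore $a=\id$.
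\end{proof}

\section{Prym maps in arbitrary genus}

\subsection{From the top curve}
Let $C$ be a curve whose Jacobian contains an abelian surface $S$. Let $B$ be the complement of $S$ and $\Lambda=\Theta|_S$. For an elliptic curve $E\subset S$, the Prym variety of $f_E$ is built from $B$ and the complement of $E$ in $S$.

\begin{prop}\label{exchange}
Let $E_1,E_2\subset S$ be elliptic curves, with complements $F_1,F_2$ in $(S,\Lambda)$. Assume that
\begin{enumerate}
\item $\Lambda\cdot F_1=\Lambda\cdot F_2$;
\item $F_1\cap K(\Lambda)=F_2\cap K(\Lambda)$;
\item there is an isomorphism $\phi:F_1\ra F_2$ which is the identity on this finite group.
\end{enumerate}
Then $P(f_{E_1})$ and $P(f_{E_2})$ are isomorphic as polarised abelian varieties. Both coverings have degree
\begin{equation}\label{deg}
d=\frac{\chi(\Lambda)\,(\Lambda\cdot F_i)}{|F_i\cap K(\Lambda)|}.
\end{equation}
\end{prop}

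\begin{proof}
The subvarieties $B,F_i,E_i$ are mutually orthogonal, so $P(f_{E_i})=B+F_i$. The addition map $B\times F_i\ra P(f_{E_i})$ pulls the polarisation back to the product polarisation. By \eqref{kernel} its kernel is
$$
\{(-x,x):x\in F_i\cap K(\Lambda)\}.
$$
The isomorphism $\id_B\times\phi$ preserves the product polarisations by (1), and the kernels by (2) and (3). Hence it descends to the required isomorphism. Formula \eqref{deg} follows by comparing Euler characteristics, since $\chi(\Theta|_B)=\chi(\Lambda)$.
\end{proof}

When $S$ is a square, the hypotheses follow from a congruence. We use the notation of \S\ref{notation}.

\begin{lem}\label{congruence}
Let $(S,\Lambda)$ be $E^2$ with the polarisation given by $H$, and let $e=\det H$. Let $v,v'\in R^2$ be unimodular with
\begin{equation}\label{cong}
h(v)=h(v'),\qquad Hv\equiv Hv'\pmod {eR^2}.
\end{equation}
Then $E_v$ and $E_{v'}$ satisfy the hypotheses of Proposition \ref{exchange}.
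\end{lem}

\begin{proof}
Put $w=I\overline{Hv}$ and $w'=I\overline{Hv'}$. By \eqref{adj},
$$
Hw=eI\bar v,\qquad v^*Hw=0,\qquad h(w)=e\,h(v).
$$
Hence the complement $F$ of $E_v$ is the image of the line $\CC w$. Since $v$ is unimodular, $tw$ represents a point of $K(\Lambda)$ if and only if $t\in e^{-1}R$. In particular, the lattice $\Gamma=\{t\in\CC:tw\in R^2\}$ is contained in $e^{-1}R$. The same statements hold for $w'$, $F'$ and $\Gamma'$.

By \eqref{cong} we have $w\equiv w'\pmod{eR^2}$. So $tw$ and $tw'$ define the same point of $S$ for every $t\in e^{-1}R$. This shows that $\Gamma=\Gamma'$ and $F\cap K(\Lambda)=F'\cap K(\Lambda)$. It also shows that the isomorphism $F\ra F'$ given by $tw\mapsto tw'$ is the identity on this group. This isomorphism preserves the polarisations because $h(w)=h(w')$.
\end{proof}

\subsection{From the abelian surface}
We now start from the matrix and construct the curve.

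\begin{prop}\label{construction}
Let $H\in M_2(R)$ be positive definite Hermitian with $e=\det H\geq5$. Assume that a line bundle $L$ on $A=E^2$ with matrix $H^\sharp$ is very ample. Let $v,v'$ be non-proportional unimodular vectors satisfying \eqref{cong}, and put $d=h(v)$. For very general $C\in|L|$, the coverings
$$
p_v|_C,\ p_{v'}|_C:\ C\longrightarrow E
$$
define two distinct points of $\cH_{e+1,d}$ with the same polarised Prym variety.
\end{prop}

\begin{proof}
Since $L^2=2e$, the curve $C$ has genus $e+1$. Consider $S=\widehat A=E^2\subset JC$. For any unimodular $u$, the map $p_u|_C$ is the primitive covering attached to $E_u\subset S$. By \eqref{adj} its degree is
$$
L\cdot\ker p_u=h^\sharp(I\bar u)=h(u).
$$
Thus $\Theta\cdot E_u=h(u)$ for all unimodular $u$, and so $\Theta|_S$ has matrix $H$.

The two Prym varieties are isomorphic by Lemma \ref{congruence} and Proposition \ref{exchange}. The coverings are simple by Lemma \ref{simple}. Since $E_v\neq E_{v'}$, they are not isomorphic, by Lemma \ref{noaut} and Proposition \ref{dictionary}.
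\end{proof}

\subsection{The Prym map}
It remains to find suitable matrices. We are free to let the order $R$ depend on $g$ and $d$.

\begin{thm}\label{noninj}
The map $\cP_{g,d}$ is not injective in the following cases:
\begin{enumerate}
\item $g\geq6$ and $d\geq 3g^2/4$;
\item $g\geq8$, and either $3d=4g-3$ or $3d=5g-4$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $e=g-1$. We verify the hypotheses of Proposition \ref{construction}.

(1) The polynomial $X^2+3eX+3d-e$ has discriminant $\Delta=9e^2+4e-12d<0$. Let $\beta$ be a root, let $R=\ZZ[\beta]$, and put
$$
H=\begin{pmatrix}d&\beta\\ \bar\beta&3\end{pmatrix},\qquad
v=\binom10,\qquad v'=\binom1e .
$$
Then $\det H=e$ and $h(v')=d+e(\beta+\bar\beta)+3e^2=d$. Since $v\equiv v'\pmod e$, condition \eqref{cong} holds.

Suppose that $L$ is not very ample. Then $A$ contains an elliptic curve $F'$ with $L\cdot F'\leq 2$. The curve $F=E\times\{0\}$ has degree $3$, so \eqref{hodge} gives $e\,(F\cdot F')\leq3\,(L\cdot F')$. Hence $e\in\{5,6\}$, $F\cdot F'=1$ and $L\cdot F'=2$. Therefore $F'=\{(\lambda t,t)\}$ for some $\lambda\in R$, and
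$$
6=3h^\sharp(\lambda,1)=|3\lambda-\beta|^2+e .
$$
The number $3\lambda-\beta$ is not real, because its coefficient of $\beta$ is $-1$ modulo $3$. So $e=5$ and $R$ has a non-real unit, which means that $\Delta\in\{-3,-4\}$. This is impossible, as $\Delta=245-12d\equiv5\pmod{12}$.

(2) Here $3d=en+1$ with $n\in\{4,5\}$. Let $\beta$ be a root of $X^2+3X+n$, let $R=\ZZ[\beta]$, and put
$$
H=\begin{pmatrix}d&e\beta\\ e\bar\beta&3e\end{pmatrix},\qquad
v=\binom10,\qquad v'=\binom11 .
$$
Then $\det H=e(3d-en)=e$ and $h(v')=d$. The second column of $H$ is divisible by $e$, so \eqref{cong} holds.

The vector $u=(-3,\bar\beta)^t$ is unimodular, since $\beta\bar\beta=n$ is prime to $3$. We have $Hu=(-1,0)^t$ and $h(u)=3$. So $\ker p_u\subset A$ is an elliptic curve of degree $3$. As $e\geq7$, inequality \eqref{hodge} excludes elliptic curves of degree at most $2$, and $L$ is very ample.
\end{proof}

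\begin{rem}
One of the two equations in (2) has an integral solution $d$ whenever $g\not\equiv1\pmod3$, and then $d<5g/3$. For instance, there are distinct simple coverings of degree $11$, with $16$ branch points, which have the same polarised Prym variety.
\end{rem}

\subsection{Large fibres}
To obtain curves that are dense in moduli, we use immersed curves in place of embedded ones. In this subsection $E=\CC/\ZZ[i]$.

\begin{lem}\label{periods}
Let $g\geq3$ and let $U\subset\cM_g$ be a non-empty Euclidean open set. There is a complete family of immersions $j_z:C_z\ra E^2$ of non-hyperelliptic curves belonging to $U$.
\end{lem}

\begin{proof}
Let $W$ be the manifold of triples $(C,\omega_1,\omega_2)$ of the following kind: $C$ is a point of Teichm\"uller space lying over a non-hyperelliptic curve in $U$, and $\omega_1,\omega_2\in H^0(K_C)$ have no common zero. It has dimension $5g-3$. Taking cohomology classes defines a holomorphic map
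$$
\Phi:W\longrightarrow Q=\{(\alpha_1,\alpha_2)\in(\CC^{2g})^2\ \text{independent}:\ \langle\alpha_1,\alpha_2\rangle=0\},
$$
where $\langle\, ,\rangle$ is the intersection form. The manifold $Q$ has dimension $4g-1$.

Modulo $H^{1,0}$, the derivative of $[\omega_k]$ along $\xi\in H^1(T_C)$ is $\xi\cdot\omega_k\in H^1(\cO_C)$. So $\ker d\Phi$ projects isomorphically onto the annihilator of
$$
\omega_1H^0(K_C)+\omega_2H^0(K_C)\subset H^0(K_C^2).
$$
By the base-point-free pencil trick, this subspace has dimension $2g-1$. Thus $\ker d\Phi$ has dimension $g-2$, and $\Phi$ is a submersion.

The points with coordinates in $\QQ(i)$ are dense in $Q$, so the image of $\Phi$ contains one. After multiplying by an integer, we may assume that its coordinates lie in $\ZZ[i]$. Let $Z$ be a small ball in the corresponding fibre of $\Phi$. Integrating $(\omega_1,\omega_2)$ from a base point gives a family of immersions $j_z:C_z\ra E^2$ over $Z$.

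The Kodaira--Spencer map of this family is injective. It factors through the quotient of $H^0(N)$ by the translations, which has dimension $g-2=\dim Z$. Hence the family is complete.
\end{proof}

\begin{thm}\label{dense}
Let $g\geq3$ and let $U\subset\cM_g$ be a non-empty Euclidean open set. There are a curve $C\in U$ and a constant $c>0$ such that, for infinitely many $d$, some fibre of $\cP_{g,d}$ contains at least $cd$ coverings with source $C$.
\end{thm}

\begin{proof}
Take the family of Lemma \ref{periods}. By Lemma \ref{simple} and Baire's theorem, it has a member $j:C\ra E^2$ such that $p_v\circ j$ is simple for every non-zero $v\in\ZZ[i]^2$. Dualising gives an isogeny $\pi:E^2\ra S$ onto an abelian surface $S\subset JC$.

Every elliptic curve $E'\subset S$ is the image of $t\mapsto\pi(tv)$ for some $v$. Then $p_v\circ j$ is the composition of $f_{E'}$ with an isogeny and a translation. So all the coverings $f_{E'}$ are simple.

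Put $\Lambda=\Theta|_S$ and let $h$ be the Hermitian form of $\pi^*\Lambda$. Choose $n\geq1$ with $\pi^{-1}(K(\Lambda))\subset E^2[n]$. Let $\Sigma$ be the set of unimodular vectors $w\equiv(1,0)^t\pmod n$. For $w\in\Sigma$ define
$$
u_w:E\ra S,\quad t\mapsto\pi(tw),\qquad F_w=u_w(E).
$$
Since $t\mapsto tw$ is injective, the group $G'=u_w^{-1}(K(\Lambda))$ lies in $E[n]$. On $E[n]$ the map $u_w$ does not depend on $w$. Therefore the groups $G'$ and $G=\ker u_w$, and the map $u_w|_{G'}$, are independent of $w$.

It follows that the isomorphisms $F_w\simeq E/G\simeq F_{w'}$ satisfy (2) and (3) of Proposition \ref{exchange}. Moreover $\Lambda\cdot F_w=h(w)/|G|$. Let $f_w$ be the covering attached to the complement of $F_w$ in $S$. We conclude that its polarised Prym variety depends only on $h(w)$, and that its degree is $\chi(\Lambda)h(w)/|G'|$.

By M\"obius inversion in $\ZZ[i]$, the set $\Sigma$ has density
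$$
n^{-4}\prod_{\mathfrak p\nmid n}\big(1-\mathrm N(\mathfrak p)^{-2}\big)>0
$$
in the rank four lattice $\ZZ[i]^2$. So there is $c_1>0$ such that, for all large $X$, at least $c_1X^2$ elements of $\Sigma$ satisfy $h(w)\leq X$. The values of $h$ are positive integers. Hence some value $m\leq X$ is taken at least $c_1X$ times, and necessarily $m\ra\infty$ as $X\ra\infty$.

The curve $F_w$ determines $w$ up to one of four units, and $|\Aut(C)|\leq84(g-1)$. We obtain at least $c_1X/(336(g-1))$ pairwise non-isomorphic coverings in one fibre of the Prym map. Their common degree is at most $\chi(\Lambda)X$, which proves the theorem.
\end{proof}

\section{The Prym map in genus 4}

In this section $g=4$ and $d\geq2$. Both $\cH_{4,d}$ and $\cA_3^{(1,1,d)}$ have dimension $6$.

\subsection{From the Prym variety}
Let $\HH_k$ denote the Siegel upper half space of degree $k$. A polarised abelian threefold $(P,\Xi)$ of type $(1,1,d)$ can be written as
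$$
P=\CC^3/\big(\ZZ^3+\Omega\diag(1,1,d)\ZZ^3\big),\qquad \Omega\in\HH_3,
$$
with Riemann form $(\operatorname{Im}\Omega)^{-1}$. For $\tau\in\HH_1$, let $X_\tau$ be the principally polarised fourfold with period matrix
$$
M(\Omega,\tau)=\begin{pmatrix}\Omega&b\\ b^t&\tau/d\end{pmatrix},\qquad b=(0,0,1/d)^t .
$$
The subspaces $\CC^3\times0$ and $0\times\CC$ are orthogonal. Intersecting them with the period lattice, we see that they define the complementary subvarieties $P$ and $E_\tau=\CC/(\ZZ+\tau\ZZ)$ of $X_\tau$. Let $e_3$ be the third standard vector. The last two columns of $M(\Omega,\tau)$ show that the basis $(\Omega e_3,e_3/d)$ of $K(\Xi)$ is glued to the basis $(1/d,\tau/d)$ of $E_\tau[d]$.

Let $Y(d)=\Gamma(d)\backslash\HH_1$ be the modular curve of full level $d$.

\begin{prop}\label{fibre}
Assume that $\Aut(P,\Xi)=\{\pm1\}$. The following data are equivalent:
\begin{enumerate}
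\item an isomorphism class of primitive degree $d$ coverings of an elliptic curve with Prym variety $(P,\Xi)$;
\item a point $[\tau]\in Y(d)$ such that $X_\tau$ is the Jacobian of a smooth curve.
\end{enumerate}
\end{prop}

\begin{proof}
Let $C\ra E$ be such a covering. By \eqref{kernel}, $JC$ is the quotient of $P\times E$ by the graph of an isomorphism $K(\Xi)\ra E[d]$, and this graph is isotropic. The image of $(\Omega e_3,e_3/d)$ is therefore a basis of $E[d]$ with the same Weil pairing as $(1/d,\tau/d)$. This gives a point of $Y(d)$.

Another identification of the Prym variety with $P$ changes the basis at most by a sign, so it gives the same point. Conversely, the point determines the pair $(X_\tau,E_\tau)$. This pair determines the covering by Torelli's theorem and Proposition \ref{dictionary}.
\end{proof}

\subsection{The Schottky form}
Let $\cS$ be the Schottky form. It is a cusp form of weight $8$ for $\mathrm{Sp}_8(\ZZ)$, and its divisor is the closure of the Jacobian locus, with multiplicity one \cite{Ig}. At a non-hyperelliptic Jacobian this divisor is smooth in $\HH_4$, and its conormal line is spanned by the quadric containing the canonical curve \cite{OS}. Put
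$$
F_\Omega(\tau)=\cS(M(\Omega,\tau)).
$$
For $\gamma\in\Gamma(d)$, the isomorphism $E_\tau\simeq E_{\gamma\tau}$ and the identity of $P$ induce an isomorphism $X_\tau\simeq X_{\gamma\tau}$. Hence $F_\Omega$ is a modular form of weight $8$ for $\Gamma(d)$.

Let $\mu$ be the index of the image of $\Gamma(d)$ in $\mathrm{PSL}_2(\ZZ)$. Thus $\mu=6$ for $d=2$, and $\mu=\frac{d^3}2\prod_{p\mid d}(1-p^{-2})$ for $d\geq3$. The curve $Y(d)$ has no elliptic points and $\mu/d$ cusps. A non-zero form of weight $8$ has $2\mu/3$ zeros, counted with multiplicity and including those at the cusps.

Below, \emph{almost every} means outside a set of measure zero. Each $P$ is represented by countably many $\Omega$. So a property which holds for almost every $\Omega$ holds for all representatives of almost every $P$.

\begin{lem}\label{interior}
For almost every $P$, the form $F_\Omega$ is non-zero and its zeros on $Y(d)$ are simple. They correspond bijectively to the points of $\cP_{4,d}^{-1}(P,\Xi)$.
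\end{lem}

\begin{proof}
We may assume that $\End(P)=\ZZ$. The only non-trivial abelian subvarieties of $X_\tau$ are then $P$ and $E_\tau$, and the induced polarisations are not principal. So $X_\tau$ is indecomposable. Hence $F_\Omega(\tau)=0$ if and only if $X_\tau$ is the Jacobian of a smooth curve.

Coverings which are not simple have at most five branch points, so they depend on at most five moduli. If the source is hyperelliptic, the branch divisor is invariant under an involution of $E$ with fixed points, and again there are at most five moduli. So for almost every $P$, all the coverings in Proposition \ref{fibre} are simple and have non-hyperelliptic source.

Now regard $F_\Omega(\tau)$ as a function on $\HH_3\times\HH_1$, and consider a zero corresponding to a non-hyperelliptic curve $C$. The derivatives of $M(\Omega,\tau)$ span the block diagonal matrices. If the differential of the function vanished there, the quadric containing the canonical model of $C$ would lie in $H^0(\Omega^1_P)\cdot H^0(\Omega^1_{E_\tau})$. It would then be a union of two planes, which is impossible.

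So these zeros form a smooth reduced hypersurface of an open subset of $\HH_3\times\HH_1$. By Sard's theorem, almost every $\Omega$ is a regular value of its projection to $\HH_3$. For such $\Omega$ all zeros of $F_\Omega$ are simple. In particular $F_\Omega\neq0$.
\end{proof}

\begin{lem}\label{cusps}
For almost every $P$, the form $F_\Omega$ vanishes to order exactly one at each cusp.
\end{lem}

\begin{proof}
Consider the Fourier--Jacobi expansion
$$
\cS\begin{pmatrix}\Omega&z\\ z^t&w\end{pmatrix}=\sum_{m\geq1}\psi_m(\Omega,z)\,e^{2\pi imw}.
$$
The local parameter at the cusp $\infty$ is $e^{2\pi i\tau/d}$. So $F_\Omega$ vanishes there, and the order is one if and only if $\psi_1(\Omega,b)\neq0$.

Passing to another cusp amounts to changing the basis of $K(\Xi)$ by an element of $\mathrm{SL}_2(\ZZ)$. This change is induced by a change of the symplectic basis $(d\Omega e_3,e_3)$ of a rank two summand of the lattice of $P$. It therefore replaces $\Omega$ by another representative of $P$. Thus it suffices to show that $\psi_1(\Omega,b)$ is not identically zero as a function of $\Omega$.

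First, $\psi_1\neq0$. Otherwise, for $d=2$, the form $F_\Omega$ would vanish doubly at three cusps. But it is non-zero by Lemma \ref{interior}, and so it has only four zeros.

Let $\Omega$ be general, so that it is a period matrix of a general curve $Y$ of genus $3$. Then $\psi_1(\Omega,\cdot)$ is a non-zero theta function of order two on $JY$. We recall the classical description of its divisor. For distinct $x,y\in Y$, smooth the nodal curve $Y/(x\sim y)$. Along this degeneration the upper left block of the period matrix tends to $\Omega$, the vector $z$ tends to a representative of $x-y$, and $\operatorname{Im}w\ra\infty$ \cite[Chapter III]{Fay}. Dividing $\cS$ by $e^{2\pi iw}$ and passing to the limit gives $\psi_1(\Omega,x-y)=0$. The surface $Y-Y\subset JY$ has class $2\Theta$, so it is the whole divisor of $\psi_1(\Omega,\cdot)$.

The point $b\in JY$ has order $d\geq2$. If $b=x-y$, then $Y$ is a degree $d$ covering of $\mathbb P^1$ totally ramified at $x$ and $y$. By the Hurwitz formula this covering has at most eight branch points. Such curves depend on at most five moduli, whereas $\dim\cM_3=6$. Hence $\psi_1(\Omega,b)\neq0$.
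\end{proof}

\subsection{The degree}

\begin{thm}\label{degree}
For every $d\geq2$ the map $\cP_{4,d}$ is dominant. Its general fibre is one point if $d=2$, and consists of
$$
\frac{(2d-3)\,d^2}{6}\prod_{p\mid d}\Big(1-\frac1{p^2}\Big)
$$
points if $d\geq3$.
\end{thm}

\begin{proof}
By Lemmas \ref{interior} and \ref{cusps}, the fibre over almost every $(P,\Xi)$ has
$$
\frac{2\mu}{3}-\frac{\mu}{d}>0
$$
points. The Prym map is algebraic, so it is dominant and this number is the cardinality of its general fibre. It remains to substitute the value of $\mu$.
\end{proof}

\section{Final remarks}

The coverings compared in Section 4 have the same source curve. They show that the Prym variety does not determine the covering. They leave open whether, for large $g$ and arbitrary $d$, it determines the curve $C$.

The construction needs an elliptic base, because it uses linear combinations of maps from $C$ to the base. It says nothing about base curves of genus at least $2$, or about the Klein coverings of \cite{BO}.

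We assumed $g\geq6$ in Theorem \ref{noninj} in order to have a very ample linear system. For $g=5$, Theorem \ref{dense} gives non-injectivity for infinitely many $d$, but we have not proved it for all large $d$. Finally, we do not know whether the quadratic bound in Theorem \ref{noninj}(1) can be replaced by a linear one, as case (2) of that theorem suggests.

\end{document}
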